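\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\X}{\mathscr{X}}
\newcommand{\EV}{\overline{\mathrm{E}}_{\mathrm{V}}}
\newcommand{\Q}[1]{\overline{\mathrm{Q}}_{#1}}
\newcommand{\Vlim}{\overline{\mathbb{V}}_{b,\mathrm{lim}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Continuity of Game-Theoretic Upper Expectations:\\ A Short Proof by Exchanging Hedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The game-theoretic upper expectation of a payoff is the infimum capital from which a gambler can cover that payoff on every path of an uncertain process.
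For finite state spaces, T'Joens, De Bock and De Cooman proved that this operator is continuous along non-increasing sequences of bounded above finitary variables, and that every bounded below limit of finitary variables has a finitary approximation along which the operator is continuous.
We give a short proof of both results, in full generality and directly from the definitions.
The key step is a single betting rule: exchange the current hedge whenever another one is cheaper by more than a fixed amount, and save that amount.
The approximating sequence then consists of minima over finite blocks of a given sequence, and it serves all conditioning situations at once.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be the successive states of an uncertain process, each belonging to a finite set~$\X$, and suppose that every finite history comes with an upper expectation that prices bets on the next state.
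In the framework of Shafer and Vovk \cite{SV}, these local prices determine a global one.
The game-theoretic upper expectation $\EV(f\vert s)$ of a payoff $f$ is the infimum capital that a gambler needs, after the history $s$, to cover $f$ in the limit without running into unbounded debt.

Payoffs that depend on finitely many states are called finitary, and it is natural to ask how well their upper expectations approximate those of other payoffs.
T'Joens, De Bock and De Cooman answer this question with two main results \cite[Theorems~31 and~32]{TDD}.
The first is that $\EV(f_n\vert s)\to\EV(f\vert s)$ whenever bounded above finitary payoffs $f_n$ decrease to $f$.
The second is that, if a bounded below payoff $f$ is a pointwise limit of finitary ones, then the approximating sequence can be chosen such that $\EV(f_n\vert s)\to\EV(f\vert s)$.

Most of the difficulty lies in the second result, which rests on the continuity of $\EV$ along non-decreasing sequences.
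The established route to that property \cite{Vovk,SV,TDD} passes through the game-theoretic version of L\'evy's zero-one law, due to Shafer, Vovk and Takemura \cite{SVT}.
That law is proved by a multiplicative upcrossing argument, with two interlaced sequences of stopping times for every pair of rational levels.
The approximating sequence in \cite{TDD} is then obtained from a further construction with stopping times.

Our contribution is to simplify both stages.
We replace the upcrossing argument by an additive rule with one parameter, which is verified in a few lines (Lemma~\ref{lem:exchange}).
We also deduce the second main result from the first, by squeezing minima over finite blocks, so that it needs no stopping construction of its own.
No result from the literature is used, other than the compactness of a product of finite sets.
Borrowed ideas are credited where they occur.

The paper is organised as follows.
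Section~\ref{sec:def} contains the definitions and Section~\ref{sec:basic} their immediate consequences.
Section~\ref{sec:up} treats non-decreasing sequences, and Section~\ref{sec:main} completes the proof of the two main results.
Section~\ref{sec:further}, on which they do not depend, recovers two accompanying results of \cite{TDD}.
Section~\ref{sec:discussion} compares the arguments.

\section{Local and Global Upper Expectations}\label{sec:def}

We work in the setting of \cite{TDD}, with $\N\coloneqq\{1,2,\dots\}$ and $\Nz\coloneqq\N\cup\{0\}$.
Fix a finite non-empty set $\X$.
A \emph{situation} is a finite, possibly empty, string of elements of $\X$, and $t\sqsupseteq s$ means that $s$ is an initial segment of $t$, possibly $t$ itself.
A \emph{path} is an element $\omega$ of $\Omega\coloneqq\X^{\N}$, and $\omega^n$ is its initial segment of length $n$.
The paths that begin with $s$ form the cylinder $\Gamma(s)$, which is open and compact in the product topology.

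A \emph{variable} is any map $f\colon\Omega\to[-\infty,+\infty]$, and a \emph{gamble} is a bounded variable.
A variable is \emph{$n$-measurable} if it depends on $\omega^n$ only, and \emph{finitary} if it is $n$-measurable for some $n\in\Nz$.
We write $\Vlim$ for the set of bounded below variables that are pointwise limits of sequences of finitary variables.
Bounds are always understood to be real numbers.

Every situation $t$ carries a \emph{local upper expectation} $\Q{t}$.
This is an extended real functional such that, for all maps $\varphi,\psi,\varphi_k\colon\X\to(-\infty,+\infty]$,
\begin{enumerate}[label={\upshape E\arabic*.},ref={\upshape E\arabic*},itemsep=0pt]
\item\label{E1} $\Q{t}(c)=c$ for real constants $c$;
\item\label{E2} $\Q{t}(\varphi+\psi)\leq\Q{t}(\varphi)+\Q{t}(\psi)$;
\item\label{E3} $\Q{t}(\lambda\varphi)=\lambda\Q{t}(\varphi)$ for real $\lambda>0$;
\item\label{E4} $\Q{t}(\varphi)\leq\Q{t}(\psi)$ if $\varphi\leq\psi$;
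\item\label{E5} $\Q{t}(\varphi_k)\to\Q{t}(\varphi)$ if $0\leq\varphi_k\uparrow\varphi$ pointwise.
\end{enumerate}

A \emph{process} $M$ is an extended real map on the situations.
We write $M(t\,\cdot)$ for the map $x\mapsto M(tx)$ on $\X$, and $\liminf M$ for the variable $\omega\mapsto\liminf_{n}M(\omega^n)$.
Throughout, a \emph{supermartingale} is a \emph{bounded below} process $M$ such that $\Q{t}(M(t\,\cdot))\leq M(t)$ for all situations~$t$.
It may take the value $+\infty$.

\begin{definition}\label{def:EV}
The game-theoretic upper expectation of a variable $f$ in a situation $s$ is
\[
\EV(f\vert s)\coloneqq\inf\bigl\{M(s)\colon M\text{ is a supermartingale and }\liminf M\geq f\text{ on }\Gamma(s)\bigr\}.
\]
\end{definition}

\section{Basic Properties of Supermartingales and Hedges}\label{sec:basic}

The facts in this section are standard; compare \cite[Section~2]{SVT} and \cite[Section~4]{TDD}.
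By \ref{E1}--\ref{E3}, constants in $(-\infty,+\infty]$ are supermartingales, and so are finite sums and positive real multiples of supermartingales.
In particular, $\EV(f+c\vert s)=\EV(f\vert s)+c$ for real $c$.
It is also clear from Definition~\ref{def:EV} that $\EV(f\vert s)$ is monotone in $f$.

By \ref{E5}, the supermartingale inequality passes to the limit of a non-decreasing sequence of non-negative supermartingales.
Such a limit is therefore a supermartingale, and hence so is any countable sum of non-negative supermartingales.

Our first lemma says that a gambler may at any time move to another supermartingale, provided that he can afford it.

\begin{lemma}\label{lem:switch}
Consider any situation $s$ and any supermartingales $M_t$, one for each $t\sqsupseteq s$, that have a common lower bound and satisfy
\begin{equation}\label{eq:afford}
M_{tx}(tx)\leq M_t(tx)\quad\text{for all }t\sqsupseteq s\text{ and }x\in\X.
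\end{equation}
Let $T(t)\coloneqq M_t(t)$ for $t\sqsupseteq s$, and $T(t)\coloneqq+\infty$ otherwise.
Then $T$ is a supermartingale.
\end{lemma}
\begin{proof}
$T$ is bounded below.
For $t\sqsupseteq s$, \ref{E4} gives $\Q{t}(T(t\,\cdot))\leq\Q{t}(M_t(t\,\cdot))\leq M_t(t)=T(t)$.
For other $t$ there is nothing to check.
\end{proof}

A \emph{hedge} for $f$ is a supermartingale $H$ such that $\liminf H\geq f$ on all of $\Omega$.
The constant $+\infty$ is always a hedge.

\begin{lemma}\label{lem:hedges}
For any variable $f$, the process $\EV(f\vert\cdot)$ is the pointwise infimum of the hedges for~$f$.
If $f\geq0$, then this process and all these hedges are non-negative supermartingales.
\end{lemma}
\begin{proof}
If $M$ is as in Definition~\ref{def:EV}, then Lemma~\ref{lem:switch} with all $M_t\coloneqq M$ yields a hedge with the same value in $s$.
This proves the first statement.

Let $f\geq0$, and suppose that $H(t)<c<0$ for some hedge $H$.
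Then $H(tx)<c$ for some $x\in\X$, since otherwise $H(t)\geq\Q{t}(H(t\,\cdot))\geq c$ [\ref{E1}, \ref{E4}].
Repeating this step gives a path on which $\liminf H\leq c<0$, a contradiction.
So all hedges are non-negative, as is their infimum $V\coloneqq\EV(f\vert\cdot)$.
Finally, $\Q{t}(V(t\,\cdot))\leq\Q{t}(H(t\,\cdot))\leq H(t)$ for every hedge $H$ [\ref{E4}], and taking the infimum over $H$ shows that $V$ is a supermartingale.
\end{proof}

\section{Continuity with Respect to Non-Decreasing Sequences}\label{sec:up}

Picture a gambler who holds a hedge for $f$.
Whenever another hedge is cheaper by more than $\eta$, he exchanges his own for it and saves $\eta$.
If this happens infinitely often, he becomes infinitely rich.
If not, his last hedge stays within $\eta$ of $\EV(f\vert\cdot)$ for ever, so $\EV(f\vert\cdot)$ itself covers $f$ up to $\eta$.

The next lemma records this observation.
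Its conclusion is an approximate form of L\'evy's zero-one law \cite{SVT}.
Restarting a strategy once it is no longer nearly optimal is a known device in stochastic games, where it produces subgame-perfect strategies; see Gimbert and Kelmendi \cite{GK}, and also \cite{MY,FHMP}.

\begin{lemma}\label{lem:exchange}
Consider any variable $f\geq0$, any situation $s$ and any reals $\alpha>\EV(f\vert s)$ and $\eta>0$.
Then there is a non-negative supermartingale $T$ with $T(s)<\alpha$ that tends to $+\infty$ on every path $\omega\in\Gamma(s)$ for which
\begin{equation}\label{eq:gap}
f(\omega)>\liminf_{n\to+\infty}\EV(f\vert\omega^n)+\eta.
\end{equation}
\end{lemma}
\begin{proof}
Using Lemma~\ref{lem:hedges}, we recursively attach to each $t\sqsupseteq s$ a hedge $H_t$ for $f$ and a number $N_t\in\Nz$.
Choose $H_s$ with $H_s(s)<\alpha$ and let $N_s\coloneqq0$.
For $u=tx$, proceed as follows:
\begin{itemize}[itemsep=0pt]
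\item if $H_t(u)>\EV(f\vert u)+\eta$, choose $H_u$ with $H_u(u)+\eta<H_t(u)$ and let $N_u\coloneqq N_t+1$;
\item otherwise, let $H_u\coloneqq H_t$ and $N_u\coloneqq N_t$.
\end{itemize}
In both cases, the non-negative supermartingales $M_t\coloneqq H_t+\eta N_t$ satisfy \eqref{eq:afford}.
So Lemma~\ref{lem:switch} gives a non-negative supermartingale $T$ with $T(s)<\alpha$ and $T(t)\geq\eta N_t$ for all $t\sqsupseteq s$.

Consider any $\omega\in\Gamma(s)$.
If the first case occurs infinitely often along $\omega$, then $T(\omega^n)\to+\infty$.
If not, the last hedge $H$ chosen along $\omega$ satisfies $H(\omega^n)\leq\EV(f\vert\omega^n)+\eta$ for all large $n$.
Since $f(\omega)\leq\liminf H(\omega)$, this rules out \eqref{eq:gap}.
\end{proof}

We can now prove \cite[Theorem~23]{TDD}.
The remaining step, in which a limit of conditional upper expectations is repaired by adding a small supermartingale, is the usual one and goes back to Shafer and Vovk; see \cite[Proposition~8.3]{SV}.

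\begin{proposition}\label{prop:up}
Consider any situation $s$ and any non-decreasing sequence $\{f_k\}_{k\in\Nz}$ of bounded below variables with pointwise limit $f$.
Then $\lim_{k}\EV(f_k\vert s)=\EV(f\vert s)$.
\end{proposition}
\begin{proof}
After adding a constant, we may assume that $f_0\geq0$.
The processes $\EV(f_k\vert\cdot)$ are non-negative supermartingales [Lemma~\ref{lem:hedges}] and increase with $k$, so their limit $S$ is a non-negative supermartingale.
By monotonicity, it suffices to show that $\EV(f\vert s)\leq S(s)$, and we may assume that $S(s)<+\infty$.

Let $T_k$ be given by Lemma~\ref{lem:exchange} for $f_k$, with $\alpha\coloneqq S(s)+1$ and $\eta\coloneqq2^{-k}$.
Then $T\coloneqq\sum_{k}2^{-k}T_k$ is a non-negative supermartingale with $T(s)<+\infty$.
If $\omega\in\Gamma(s)$ and $f(\omega)>\liminf S(\omega)$, then for large enough $k$,
\[
f_k(\omega)>\liminf S(\omega)+2^{-k}\geq\liminf_{n\to+\infty}\EV(f_k\vert\omega^n)+2^{-k},
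\]
so $T_k$, and with it $T$, tends to $+\infty$ on $\omega$.
Hence $\liminf(S+\epsilon T)\geq f$ on $\Gamma(s)$ for every real $\epsilon>0$.
It follows that $\EV(f\vert s)\leq S(s)+\epsilon T(s)$, and we let $\epsilon\to0$.
\end{proof}

\section{Continuity with Respect to Sequences of Finitary Variables}\label{sec:main}

The following are Theorems~31 and~32 of \cite{TDD}.
The second is slightly stronger than the original, in which the sequence may depend on $s$.

\begin{theorem}\label{thm:down}
Consider any situation $s$ and any non-increasing sequence $\{f_k\}_{k\in\Nz}$ of bounded above finitary variables with pointwise limit $f$.
Then $\lim_{k}\EV(f_k\vert s)=\EV(f\vert s)$.
\end{theorem}

\begin{theorem}\label{thm:approx}
Consider any $f\in\Vlim$.
Then there are $n$-measurable gambles $f_n$, $n\in\Nz$, with a common lower bound, such that $f_n\to f$ pointwise and $\lim_{n}\EV(f_n\vert s)=\EV(f\vert s)$ for every situation $s$.
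\end{theorem}

To prove Theorem~\ref{thm:down}, we stop a supermartingale and use compactness.
This is the idea of De Bock and De Cooman \cite[Theorem~3]{DD}, which is also followed in \cite{TDD}.
Applying compactness before stopping lets us treat the sequence as it is given, without truncating or reindexing it.

\begin{proof}[Proof of Theorem~\ref{thm:down}]
By monotonicity, it suffices to find, for any real $\alpha>\EV(f\vert s)$, an index $K$ with $\EV(f_K\vert s)<\alpha$.
Take a supermartingale $M$ with $M(s)<\alpha$ and $\liminf M\geq f$ on $\Gamma(s)$.
By adding a small positive constant to $M$, we may assume that $\liminf M>f$ on $\Gamma(s)$ [because $f<+\infty$ and $\liminf M>-\infty$].
The sets
\[
A_k\coloneqq\{t\sqsupseteq s\colon f_k\leq M(t)\text{ on }\Gamma(t)\}
\]
increase with $k$.
For any $\omega\in\Gamma(s)$ there is a $k$ with $f_k(\omega)<\liminf M(\omega)$, and then $\omega^n\in A_k$ for all large $n$, because $f_k$ is finitary.
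So the cylinders $\Gamma(t)$ with $t\in\bigcup_kA_k$ cover $\Gamma(s)$.
By compactness, there is a single $K$ such that every path in $\Gamma(s)$ passes through $A_K$.

Now stop $M$ on first entering $A_K$.
That is, apply Lemma~\ref{lem:switch} with $M_t$ equal to the constant $M(u)$ if $u$ is the shortest initial segment of $t$ in $A_K$, and with $M_t\coloneqq M$ if there is no such segment; then \eqref{eq:afford} holds with equality.
The resulting supermartingale $T$ satisfies $T(s)=M(s)<\alpha$ and $\liminf T\geq f_K$ on $\Gamma(s)$.
Hence $\EV(f_K\vert s)<\alpha$.
\end{proof}

For Theorem~\ref{thm:approx}, we use the tail infima from the classical proof of Fatou's lemma.
Theorem~\ref{thm:down} allows us to replace each of them by a finite minimum, at almost no cost.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
After adding a constant, we may assume that $f\geq0$.
Let $\{g_j\}_{j\in\Nz}$ be finitary variables that converge pointwise to $f$.
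Replacing $g_j$ by $\min\{\max\{g_j,0\},j\}$ preserves this convergence, so we may assume that $0\leq g_j\leq j$.

The gambles $\ell_k\coloneqq\inf_{j\geq k}g_j$ are non-negative and increase to $f$.
For fixed $k$, the finitary gambles $\min\{g_k,\dots,g_m\}$ decrease to $\ell_k$ as $m\to+\infty$.
By Theorem~\ref{thm:down} [and since $\EV(\ell_k\vert\cdot)\geq0$ by Lemma~\ref{lem:hedges}], one of these minima, which we call $h_k$, satisfies
\[
\EV(\ell_k\vert s)\leq\EV(h_k\vert s)\leq\EV(\ell_k\vert s)+2^{-k}
\]
for each of the finitely many situations $s$ of length at most $k$.
Proposition~\ref{prop:up} therefore gives $\EV(h_k\vert s)\to\EV(f\vert s)$ for every $s$.
Moreover, $h_k\to f$ pointwise because $\ell_k\leq h_k\leq g_k$.

It remains to slow the sequence down.
Let $k(n)$ be the largest $k\leq n$ for which $h_k$ is $n$-measurable; it exists because $h_0=0$.
Since every $h_k$ is finitary, $k(n)\to+\infty$.
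So the non-negative gambles $f_n\coloneqq h_{k(n)}$ have all the required properties.
\end{proof}

\section{Two Further Properties}\label{sec:further}

The proof of the main results is now complete.
We add the two other results on limits that are announced in the abstract of \cite{TDD}, its Propositions~26 and~28.
For the first, the argument is the one given there.
The second is derived there from a convergent supermartingale, built with Doob's upcrossing strategy as in \cite[Theorem~1]{SVT}.
We use the same strategy, but only need its savings to converge, and they do so because they never decrease.

\begin{proposition}\label{prop:further}
For any variable $f$ and any situation $s$,
\[
\EV(f\vert s)=\lim_{c\to-\infty}\EV(\max\{f,c\}\vert s)=\inf\bigl\{\EV(g\vert s)\colon g\in\Vlim\text{ and }g\geq f\bigr\}.
\]
\end{proposition}
\begin{proof}
By monotonicity and Lemma~\ref{lem:hedges}, it suffices to show that the limit and the infimum are at most $H(s)$, for any hedge $H$ for $f$.
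For the limit, note that $H$ is also a hedge for $\max\{f,c\}$ as soon as $c\leq\inf H$.

For the infimum, add a constant to $f$ and $H$ so that $H\geq0$, and enumerate the pairs of rationals $0<a_i<b_i$, $i\in\N$.
Gambler $i$ starts in $s$, holding the constant supermartingale $a_i$ and no savings.
On arriving in a later situation $u$, he exchanges $a_i$ for $H$ if he holds $a_i$ and $H(u)<a_i$.
He exchanges $H$ for $a_i$, and saves $b_i-a_i$, if he holds $H$ and $H(u)>b_i$.
Let $B_i(t)$ be his total savings in $t\sqsupseteq s$, and let $B_i(t)\coloneqq+\infty$ for other $t$.
Lemma~\ref{lem:switch}, with $M_t$ the supermartingale held in $t$ plus the constant $B_i(t)$, gives a supermartingale $T_i\geq B_i$ with $T_i(s)=a_i$.

Let $B\coloneqq\sum_i2^{-i}B_i/a_i$ and $T\coloneqq\sum_i2^{-i}T_i/a_i$, so that $T$ is a supermartingale, $0\leq B\leq T$ and $T(s)=1$.
On every path, $B$ is eventually non-decreasing and hence has a limit in $[0,+\infty]$.
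On a path where $H$ has no such limit, $\liminf H<a_i<b_i<\limsup H$ for some $i$, so $B$ tends to $+\infty$.
For any real $\epsilon>0$, the limit $g(\omega)\coloneqq\lim_n(H+\epsilon B)(\omega^n)$ therefore exists for all $\omega$.
Then $g\in\Vlim$ and $g\geq f$.
Since $H+\epsilon T$ is a hedge for $g$, we find that $\EV(g\vert s)\leq H(s)+\epsilon$.
\end{proof}

\section{Discussion}\label{sec:discussion}

In \cite{TDD}, continuity along non-decreasing sequences is reached through compatibility with the local models (Proposition~14), the law of iterated upper expectations (Theorem~15), L\'evy's zero-one law (Theorem~19) and an almost sure version of the definition of $\EV$ (Proposition~21).
The first two serve to show that $\EV(f\vert\cdot)$ is a supermartingale, which here follows from its being an infimum of supermartingales.
The last two are replaced by Lemma~\ref{lem:exchange} and the addition of $\epsilon T$.

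Lemma~\ref{lem:exchange} is short because it compares the current hedge with the current price, rather than comparing each of them with a fixed level.
The gambler always holds exactly one hedge, so there are no alternating phases of waiting and betting, no rational intervals and no products of ratios to estimate.
L\'evy's law itself is not lost.
For $f\geq0$, apply the lemma to $\min\{f,k\}$ with $\alpha=k+1$ and $\eta=2^{-k}$.
The supermartingale $\sum_k2^{-k}T_k$ is then non-negative, finite in $s$, and tends to $+\infty$ on every $\omega\in\Gamma(s)$ with $\liminf_n\EV(f\vert\omega^n)<f(\omega)$.

For finitary variables, the argument in \cite{TDD} evaluates the given sequence at an increasing family of bounded stopping times, truncates it at increasing levels and controls the resulting double limit (Lemmas~33--35).
Minima over finite blocks make this unnecessary, since they are finitary by construction and lie between two sequences that both converge to $f$.

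\end{document}
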